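\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbb I}
\newcommand{\mG}{\mathcal G}
\newcommand{\mO}{\mathcal O}
\newcommand{\mD}{\mathcal D}
\newcommand{\mM}{\mathcal M}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta_\eps}
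\newcommand{\ze}{\zeta_\eps}
\newcommand{\pe}{\Pi_\eps}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Laplace priors and minimax recovery\\ in non-linear Bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when wavelet priors with independent Laplace coefficients attain minimax posterior contraction rates over spatially inhomogeneous Besov classes $B^\alpha_{1q}$, in $d$-dimensional non-linear inverse problems with white noise. For locally Lipschitz forward maps that smooth by $\kappa$ derivatives, we extend the prediction bound of Agapiou and Wang to low regularity, using a conditioned prior, and show that the resulting threshold $\alpha>d-\kappa$ is sharp. This covers discontinuous Schr\"odinger potentials of bounded variation in the plane. Our main result concerns the parameter itself. If the forward map is stable and its linearisation inverts a differential operator, a Laplace prior with suitably tapered weights contracts in $L^2$ at the exact minimax rate whenever $\alpha>d+2\kappa$. This threshold is sharp too, and both statements apply to the Schr\"odinger equation in every dimension $d\ge2$. In that model the usual $B^\alpha_{11}$-Besov prior misses the minimax rate for every deterministic scaling and truncation. With direct observations, our lower bound shows that Besov priors must be both undersmoothing and rescaled in order to be minimax.
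\end{abstract}

\tableofcontents

\section{Introduction}

In a statistical inverse problem one recovers a function $F$ on a domain $\mO\subset\R^d$ from a noisy version of $\mG(F)$. The forward map $\mG$ is often the non-linear solution map of a partial differential equation (PDE). If $F$ is smooth in most places but has localised spikes or edges, its regularity is best measured in a Besov space $B^\alpha_{1q}$. Over such classes linear estimators are suboptimal, whereas wavelet thresholding is minimax, both in direct problems \cite{DJ98} and in certain linear inverse problems \cite{D95}. The Bayesian counterparts of soft thresholding are the Besov priors of \cite{LSS09}, whose wavelet coefficients are independent Laplace variables.

The frequentist theory of these priors began with \cite{ADH21}. Agapiou and Wang \cite[Theorem 2.4]{AW24} extended it to maps $\mG$ that are Lipschitz from $H^{-\kappa}$ to $L^2$ on balls of $C^\beta$. For integer $\alpha>d+\beta$, $\beta\ge1$, a truth $F_0\in B^\alpha_{11}$ and noise level $\eps$, they showed that a rescaled Besov prior recovers $\mG(F_0)$ at the first of the two minimax rates
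\begin{equation}\label{rates}
\de=\eps^{\frac{2\alpha+2\kappa}{2\alpha+2\kappa+d}}\quad\text{(for $\mG(F_0)$)},\qquad
\ze=\eps^{\frac{2\alpha}{2\alpha+2\kappa+d}}\quad\text{(for $F_0$)}.
\end{equation}
For the potential in the Schr\"odinger equation, where $\kappa=2$, they obtained the rate $\de^{(\alpha-d-1)/(\alpha-d+1)}$. This is polynomially slower than $\ze=\de^{\alpha/(\alpha+2)}$. They asked whether low regularity classes such as $B^1_{11}$ can be treated, whether $\ze$ can be attained (Remark 3.7), and whether the prior has to be undersmoothing and rescaled (Remark 2.5; see also \cite[Remark 2]{G23}).

Later work treats adaptation in direct models \cite{AS24,G23}, and variational posteriors over $B^\alpha_{pp}$, $\alpha>d/p$, in non-linear inverse problems \cite{ZJW25}, where the prediction rate is also shown to be optimal. Strong norms in the direct model are considered in \cite{DFG24}; see Remark~\ref{rem:dfg}. Optimal or nearly optimal posterior rates for the Schr\"odinger potential are known over spatially \emph{homogeneous} H\"older and Sobolev classes \cite{N20,KSV24}. For sparsity-promoting Tikhonov estimators, optimal rates in the norm of the penalty are given in \cite{HM19}. We know of no earlier result in which a posterior attains $\ze$ in $L^2$ over $B^\alpha_{11}$ in a non-linear ill-posed problem.

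\subsubsection*{Contributions}

We answer the three questions. Our priors differ from those of \cite{AW24} mainly in that their weights are \emph{tapered} away from the critical resolution level. The upper bounds hold for real $\alpha$, over balls of the larger space $B^\alpha_{1\infty}$, and without logarithmic factors.
\begin{enumerate}
\item Theorem~\ref{thm:pred} gives the rate $\de$ under the Lipschitz hypothesis of \cite{AW24} for all $\alpha>\max(\beta,d-\kappa)$, with $\beta=0$ allowed. When $\alpha\le d+\beta$, the truth is assumed to lie in $C^\beta$ and the prior is conditioned on a $C^\beta$-ball.
\item Theorem~\ref{thm:par} gives the rate $\ze$ for the parameter when $\alpha>d+2\kappa$, under a further structural hypothesis on $\mG$. It applies to the Schr\"odinger equation (Theorem~\ref{thm:schr}).
\item Theorem~\ref{thm:lb} is a lower bound for arbitrary Laplace wavelet priors, valid in non-linear models. It shows that neither $d-\kappa$ nor $d+2\kappa$ can be lowered or attained, that undersmoothing and rescaling are necessary, and that the prior of \cite{AW24} does not achieve ii).
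\end{enumerate}

\subsubsection*{Proof ideas}

For the prediction bound we round the wavelet coefficients to a lattice and sum the square roots of the prior masses of the cells, an idea that goes back to \cite{W04}.

The parameter bound needs more. A Besov ball contains single spikes of $L^2$-norm $\ze$ whose Kullback--Leibler cost is much smaller than $\de^2/\eps^2$. Prior mass and testing arguments work at the latter scale and do not see such spikes; compare \cite{HRS15} for the supremum norm. We therefore study the posterior of the linearised model coefficient by coefficient. Integrating by parts in the parameter and in the noise, as is common for spin glasses \cite{T11}, shows that the posterior mean approximately satisfies the optimality conditions of an $\ell^1$-penalised problem. In terms of the adjoint state these conditions involve only a local operator. A local energy estimate in the spirit of \cite{NS74}, proved by hole-filling \cite{W71}, then shows that large errors occur only near large coefficients of the truth. Gaussian concentration transfers the result to the non-linear posterior.

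The lower bound compares the posterior masses of a ball and of a dilated ball. Mass comparisons were used for Gaussian priors in \cite{C08}. The underlying conflict, between shrinking small coefficients and preserving large ones, is known from sparse regression \cite{CSV15}.

\subsubsection*{Outlook}

As in \cite{AW24}, the priors depend on $\alpha$; we do not address adaptation. Theorem~\ref{thm:par} does not cover the Darcy problem, for which we only extend the prediction bound. We also leave open how far the locality hypothesis in that theorem can be relaxed.

\subsubsection*{Basic notation and function spaces}

Let $\mO\subset\R^d$ be a bounded smooth domain, and $K\subset\mO$ a compact set with non-empty interior. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for $L^2$-norms and inner products, and interpret $C^0$ as $L^\infty$. Let $\{\psi_\la\}$ be a sufficiently regular orthonormal Daubechies basis of $L^2(\R^d)$ with levels $|\la|\ge k_0$, the scaling functions being counted at level $k_0$. The support $Q_\la$ of $\psi_\la$ has diameter at most $c_\psi2^{-|\la|}$. We take $k_0$ so large that
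\[K'=\{x:\dist(x,K)\le 1/k_0+c_\psi2^{-k_0}\}\subset\mO .\]
Functions on $\mO$ are extended by zero, $h_\la=\ip h{\psi_\la}$, and $P_k$ is the projection onto levels $\le k$. Put
\begin{align*}
\|h\|_s^2&=\sum_\la2^{2|\la|s}h_\la^2,&
\|h\|_{B^\alpha_{1\infty}}&=\sup_k2^{k(\alpha-d/2)}\sum_{|\la|=k}|h_\la|,\\
\|h\|_{B^\alpha_{11}}&=\sum_\la2^{|\la|(\alpha-d/2)}|h_\la|,&
\|h\|_{B^\beta_{\infty1}}&=\sum_k2^{k(\beta+d/2)}\max_{|\la|=k}|h_\la|.
\end{align*}
We use the following standard facts (cf.\ \cite[Chapter 4]{GN16}). For $h$ supported in $K'$ and $s\ge0$, the norm $\|h\|_s$ is equivalent to $\|h\|_{H^s(\mO)}$, and $\|h\|_{-s}$ is equivalent to the dual norms of both $H^s(\mO)$ and $H^s_0(\mO)$. Moreover $\|h\|_{C^\beta}\lesssim\|h\|_{B^\beta_{\infty1}}$ and $\|P_kh\|_{C^\beta}\lesssim\|h\|_{C^\beta}$. Constants in $\lesssim$ and $\simeq$ do not depend on $\eps$ or on the member $F_0$ of the class under consideration. Throughout, $\eps$ is sufficiently small.

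\section{Results with general forward maps}\label{sec:gen}

\subsection{Observation model and tapered Laplace priors}

Let $\mG$ take values in $L^2(\mD)$, where $\mD$ is a Borel subset of a Euclidean space. We observe
\[Y_\eps=\mG(F_0)+\eps\W,\]
where $\W$ is Gaussian white noise on $L^2(\mD)$. Expectation over the noise is denoted by $E_{F_0}$, or simply $E$. For a prior $\Pi$ the posterior is $\Pi(dF|Y_\eps)\propto e^{\ell(F)}\Pi(dF)$, with
\begin{equation}\label{lik}
\ell(F)=\frac1\eps\W(G_F)-\frac1{2\eps^2}\|G_F\|^2,\qquad G_F=\mG(F)-\mG(F_0).
\end{equation}
By the Cameron--Martin theorem, weighting by $e^{\ell(F)}$ shifts $\W$ by $G_F/\eps$.

Fix integers $\kappa,\beta\ge0$ and a real number $\alpha>\beta$. The truth will belong to
\[\mB(r)=\{F:\supp F\subseteq K,\ \|F\|_{B^\alpha_{1\infty}}+\|F\|_{C^\beta}\le r\}.\]
If $\alpha>d+\beta$, the second norm is dominated by the first, and $\mB(r)$ is comparable to a Besov ball. Let
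\[J=\Big\lceil\frac{\log_2(1/\eps)}{\alpha+\kappa+d/2}\Big\rceil,\qquad N=2^{Jd}.\]
Then $\de\simeq2^{-J(\alpha+\kappa)}\simeq\eps\sqrt N$ and $\ze\simeq2^{-J\alpha}$.

\begin{defin}[Tapered Laplace prior]\label{def:prior}
Let $\alpha>\max(\beta,d-\kappa)$ and $0<b<\alpha+\kappa-d$. Put $v_k=N2^{k(\alpha-d/2)}2^{-b|k-J|}$ and
\begin{align*}
w_k&=v_k+N2^{k(\beta+d/2)},&\bar J&=\lceil J\alpha/(\alpha-d/2)\rceil&&\text{if }\alpha>d+\beta,\\
w_k&=v_k,&\bar J&=\lceil J(\alpha+\kappa)/(\beta+\kappa)\rceil&&\text{if }\alpha\le d+\beta.
\end{align*}
With independent variables $\xi_\la$ of density $e^{-|x|}/2$, the prior $\pe$ is the law of
\[F=\sum_{\la\in\Lambda}w_{|\la|}^{-1}\xi_\la\psi_\la,\qquad
\Lambda=\{\la:|\la|\le\bar J,\ \dist(Q_\la,K)\le1/|\la|\}.\]
\end{defin}

In the second case $\beta+\kappa>0$ automatically. The set $\Lambda$ has $\simeq2^{kd}$ elements at level $k$, all supported in $K'$, so no cut-off function is needed. The prior of \cite{AW24} has weights of order $N2^{k(\alpha-d/2)}$, which corresponds to $b=0$.

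\subsection{Posterior contraction rates in prediction risk}

Let $\Theta_R=\{F:\supp F\subseteq K',\ \|F\|_{C^\beta}\le R\}$. For large $k_0$, the following hypothesis is implied by Assumption 2.3 of \cite{AW24}.

\begin{ass}[Forward regularity]\label{ass:lip}
For every $R>0$, the map $\mG$ is defined on $\Theta_R$ and there is $C_R<\infty$ such that
\[\|\mG(F)-\mG(F')\|\le C_R\|F-F'\|_{-\kappa},\qquad F,F'\in\Theta_R.\]
\end{ass}

\begin{thm}\label{thm:pred}
Let Assumption~\ref{ass:lip} hold, and let $\alpha>\max(\beta,d-\kappa)$ and $r>0$.
\begin{enumerate}
\item If $\alpha>d+\beta$, there is $L>0$ such that
\begin{equation}\label{pred}
\sup_{F_0\in\mB(r)}E_{F_0}\pe\big(\|\mG(F)-\mG(F_0)\|\ge L\de\,\big|\,Y_\eps\big)\le e^{-2N}.
\end{equation}
The same bound holds for the event $\{\|F\|_{C^\beta}>L\}$.
\item If $\alpha\le d+\beta$, then \eqref{pred} holds for $\pe$ conditioned on $\Theta_R$, for any fixed $R\ge R_0(r)$. If $\sup_RC_R<\infty$, it also holds without conditioning.
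\end{enumerate}
The constants depend on $\mG$ only through the numbers $C_R$.
\end{thm}

The condition $\alpha>d-\kappa$ is necessary even for linear maps; see Corollary~\ref{cor:lb}.

\subsection{Posterior contraction rates for the parameter}

Recovery of $F_0$ requires a stability estimate. We also ask that the linearisation of $\mG$ be the solution operator of a differential equation.

\begin{ass}[Stability and linearisation]\label{ass:lin}
We have $\mD=\mO$ and $\kappa\ge\max(\beta,1)$. For all $R>0$ and $F_0\in\Theta_R$ there is a bounded linear operator $\I=\I_{F_0}$ on $L^2(\mO)$ such that the following hold, with bounds depending only on $R$.
\begin{enumerate}
\item $\|F-F_0\|_{-\kappa}\lesssim\|\mG(F)-\mG(F_0)\|$ for $F\in\Theta_R$.
\item $\|\mG(F)-\mG(F_0)-\I(F-F_0)\|\lesssim\|F-F_0\|_s^2$ for $F\in\Theta_R$, where $s=(d-\kappa)_+/4$.
\item The adjoint $\I^*$ is bounded from $L^2(\mO)$ to $H^\kappa(\mO)$. There is a differential operator $\mM=\sum_{|i|\le\kappa}a_i\partial^i$ with bounded coefficients such that $\mM\I^*v=v$ for $v\in L^2(\mO)$ and $\I^*\mM\phi=\phi$ for $\phi\in H_0^\kappa(\mO)$.
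\end{enumerate}
\end{ass}

The operator $\I^*\I$ is not required to be close to a diagonal one in the wavelet basis.

\begin{thm}\label{thm:par}
Let Assumptions~\ref{ass:lip} and~\ref{ass:lin} hold. Let $\alpha>d+2\kappa$, and choose $2\kappa<b<\alpha-d$ in Definition~\ref{def:prior}. Then for every $r>0$ there are $L,c>0$ such that
\[\sup_{F_0\in\mB(r)}E_{F_0}\pe\big(\|F-F_0\|\ge L\ze\,\big|\,Y_\eps\big)\le\exp\big(-cN^{1-\frac{\kappa}{\alpha-d/2}}\big).\]
\end{thm}

The prior here is not conditioned, and it satisfies \eqref{pred} at the same time.

\begin{rem}[Minimax optimality]\label{rem:minimax}
Consider the functions $c2^{-J(\alpha+d/2)}\sum\pm\psi_\la$, the sum running over $|\la|=J$ with $Q_\la\subset K$. For small $c$ they belong to $\mB(r)$, and to the $B^\alpha_{11}$-ball of radius $r$. By Assumption~\ref{ass:lip}, changing one sign changes $\mG(F)$ by $O(\eps)$. Assouad's lemma \cite[Theorem 2.12]{T09} shows that no estimator converges uniformly faster than $\ze$ in $L^2$, or faster than $\de$ in $\|\cdot\|_{-\kappa}$. So $\ze$ is the minimax rate in Theorem~\ref{thm:par}, and $\de$ is the minimax rate for $\mG(F_0)$ whenever the reverse Lipschitz bound holds.
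\end{rem}

\section{Results for PDE inverse problems}\label{sec:pde}

\subsection{Steady-state Schr\"odinger equation}

Let $d\ge2$, and let $g\in C^\infty(\partial\mO)$ be strictly positive. For a bounded potential $f\ge0$, let $u_f$ solve
\[\tfrac12\Delta u-fu=0\ \text{ on }\mO,\qquad u=g\ \text{ on }\partial\mO.\]
As in \cite{AW24}, we write $f=\Phi\circ F$ for a smooth link function $\Phi:\R\to(0,\infty)$ with $\Phi'>0$ and $\Phi(0)=1$. We set $\mG(F)=u_{\Phi\circ F}$ and $\kappa=\beta=2$.

\begin{thm}[Recovery of the potential]\label{thm:schr}
Let $r>0$ and $\ze=\eps^{2\alpha/(2\alpha+4+d)}$.
\begin{enumerate}
\item If $\alpha>d+4$ and $4<b<\alpha-d$, then for some $L>0$,
\[\sup_{F_0\in\mB(r)}E_{F_0}\pe\big(\|F-F_0\|+\|f-f_0\|\ge L\ze\,\big|\,Y_\eps\big)\to0.\]
\item Suppose that $\Phi'$ and $\Phi''$ are bounded and that $\alpha>\max(4,d)$. If $\alpha\le d+4$, then no sequence of Laplace priors on $L^\infty(\mO)$, in the sense of Definition~\ref{def:lap}, gives $L^2$-contraction around $F_0$ at rate $\ze$ uniformly over $\mB(r)$. The $B^\alpha_{11}$-Besov prior of \cite{AW24} fails to do so also when $\alpha>d+4$, for every deterministic choice of scaling and truncation level.
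\end{enumerate}
\end{thm}

The range $\alpha>\max(4,d)$ contains the range $\alpha>d+2$ studied in \cite{AW24}. Part ii) shows that truncation alone, which was suggested in Remark 3.7 there, does not give the minimax rate when the truncation level is deterministic.

\subsection{Discontinuous potentials}

For rough potentials we use no link function. We set $f=1+F$, $\kappa=2$ and $\beta=0$.

\begin{thm}[Low regularity]\label{thm:bv}
Let $d-2<\alpha\le d$, $r>0$ and $0<\eta<1<R-\eta$. Condition $\pe$ on $\{0\le f\le R\}$. Then there is $L>0$ such that
\[E_{F_0}\pe\big(\|u_f-u_{f_0}\|\ge L\eps^{\frac{2\alpha+4}{2\alpha+4+d}}\,\big|\,Y_\eps\big)\le e^{-2N}\]
for all $F_0\in\mB(r)$ with $\eta\le f_0\le R-\eta$. This rate is minimax.
\end{thm}

Recall that $B^1_{11}\subset BV\subset B^1_{1\infty}$. For $d=2$ the theorem therefore gives the rate $\eps^{3/4}$ for such potentials of bounded variation, which may jump along curves.

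\begin{rem}[Darcy flow]
For the equation $\nabla\cdot(\Phi(F)\nabla u)=g$ in the setting of \cite[Theorem 3.1]{AW24}, the proof of that theorem verifies Assumption~\ref{ass:lip} with $\kappa=1$ and $\beta=2$. Theorem~\ref{thm:pred} thus gives the prediction rate $\de$ for every real $\alpha>\max(2,d-1)$, instead of integer $\alpha>d+2$.
\end{rem}

The proofs for this section are in Appendix~\ref{app}.

\section{Lower bounds for Laplace priors}\label{sec:lb}

In this section $\alpha>\beta$ is arbitrary. Let $\Lambda^0=\{\la:|\la|>k_0,\ Q_\la\subset K\}$. This set has $\simeq2^{kd}$ elements at each large level $k$. Let $\mG$ be a measurable map on a Borel linear subspace $\mathcal V\subseteq L^2(\mO)$ that contains these wavelets.

\begin{defin}\label{def:lap}
A prior on $\mathcal V$ is a \emph{Laplace prior} if $F_\la=\xi_\la/w_\la$ for $\la\in\Lambda^0$, where the $w_\la\in(0,\infty]$ are deterministic and the $\xi_\la$ are independent standard Laplace variables, independent of $F-\sum_{\la\in\Lambda^0}F_\la\psi_\la$. It is a \emph{$B^a_{11}$-Besov prior with scaling $\rho$} if $w_\la=\rho^{-1}2^{|\la|(a-d/2)}$ up to some level, possibly infinite, and $w_\la=\infty$ beyond it.
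\end{defin}

Laplace priors include Definition~\ref{def:prior}, and also the priors of \cite{AW24}, whose cut-off function equals one on $K$.

\begin{ass}\label{ass:lb}
There are a bounded linear map $\I:L^2(\mO)\to L^2(\mD)$ and $\gamma>2\kappa/\alpha$ such that
\begin{align*}
\|\mG(F)-\mG(0)-\I F\|&\lesssim\|F\|^{1+\gamma}&&\text{for }F\in\mathcal V,\ \|F\|\le1,\\
\|\I^*\I h\|&\lesssim\|h\|_{-2\kappa}&&\text{for }h\in L^2(\mO),\ \supp h\subseteq K.
\end{align*}
\end{ass}

Let $\mB_0(r)$ be the set of finite linear combinations of the $\psi_\la$, $\la\in\Lambda^0$, whose $B^\alpha_{11}$- and $B^\beta_{\infty1}$-norms are at most $r$. Then $\mB_0(r)\subset\mB(Cr)$.

\begin{thm}\label{thm:lb}
Let Assumption~\ref{ass:lb} hold. Suppose that Laplace priors $\pe$ satisfy, for some $r,L>0$ and all small $\eps$,
\begin{equation}\label{unif}
\inf_{F_0\in\mB_0(r)}E_{F_0}\pe\big(\|F-F_0\|\le L\ze\,\big|\,Y_\eps\big)\ge1/2.
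\end{equation}
Then $\alpha>d+2\kappa$. If the $\pe$ are $B^a_{11}$-Besov priors with fixed $a$ and scalings $\rho_\eps$, then moreover
\[a\le\alpha-2\kappa\qquad\text{and}\qquad\rho_\eps\simeq\eps^{\frac{2(\alpha+d-a)}{2\alpha+2\kappa+d}}.\]
\end{thm}

\begin{cor}\label{cor:lb}
Let $\mG(F)=\sum_{\la\in\Lambda^0}2^{-|\la|\kappa}F_\la\psi_\la$. If Laplace priors give contraction around $\mG(F_0)$ at rate $\de$, uniformly over $\mB_0(r)$, then $\alpha>d-\kappa$. For $B^a_{11}$-Besov priors one also needs $a\le\alpha$ and $\rho_\eps\simeq\eps^{2(\alpha+d-a)/(2\alpha+2\kappa+d)}\to0$.
\end{cor}

\begin{proof}
The law of $\mG(F)$ is a Laplace prior. Apply Theorem~\ref{thm:lb} to it, with the identity as forward map and with $(\alpha,\beta,\kappa,a)$ replaced by $(\alpha+\kappa,\beta+\kappa,0,a+\kappa)$.
\end{proof}

Draws from an untruncated $B^a_{11}$-Besov prior have smoothness $a-d$. So the corollary says that the prior must undersmooth by at least $d$ derivatives, and must be rescaled.

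\begin{rem}[Smoothness-matching priors]\label{rem:dfg}
The main theorem of the preprint \cite{DFG24}, in the version available to us, states that the choice $a=\alpha+d$, $\rho=1$ attains the minimax rate in the direct model at every $F_0\in B^\alpha_{11}$, $\alpha>d/2$. This is incompatible with the following example. Let $F_0=\sum_kk^{-2}2^{-k(\alpha-d/2)}\psi_{\la_k}$ with $|\la_k|=k$. Take $\eps=2^{-k\alpha}$ and $w=2^{k(\alpha+d/2)}$. The posterior density of $F_{\la_k}$ is proportional to $\exp(-w|x|+xy/\eps^2-x^2/(2\eps^2))$, where $y$ is the observed coefficient. Here $y/\eps^2=w/k^2+O_P(1/\eps)$ and $1/\eps=o(w)$. So this density concentrates at scale $1/w$ around zero, and the error is at least $F_{0,\la_k}/2\simeq\eps^{1-d/(2\alpha)}/\log^2(1/\eps)$. This is polynomially larger than $\eps^{2\alpha/(2\alpha+d)}$.
\end{rem}

The proof of Theorem~\ref{thm:lb} rests on the following lemma.

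\begin{lem}[Dilation]\label{lem:dil}
Let Assumption~\ref{ass:lb} hold and let $\Pi$ be a Laplace prior. Let $\|F_0\|\le2L\ze$ and $B=\{F\in\mathcal V:\|F-F_0\|\le L\ze\}$. Let $S\subset\Lambda^0$ be a finite set of indices with $|\la|\ge k$ and $w_\la<\infty$, and let $t_\la\in[1/2,2]$. If
\[\Delta(F):=\sum_{\la\in S}\big(\log t_\la-(t_\la-1)w_\la|F_\la|\big)\ge\Delta_0\]
for $\Pi$-almost all $F\in B$, then
\[E_{F_0}\Pi(B|Y_\eps)\le\exp\big(-\Delta_0+C\eps^{-2}\ze^2(2^{-2k\kappa}+\ze^\gamma)\big),\]
where $C$ depends only on $L$ and $\mG$.
\end{lem}

\begin{proof}
We may assume $\Pi(B)>0$. Let $T$ multiply $F_\la$ by $t_\la$ for $\la\in S$, and put $p(F)=e^{\ell(F)}/\int_Be^\ell d\Pi$. A change of variables gives $\int_{TB}e^\ell d\Pi=\int_Be^{\ell(TF)+\Delta(F)}d\Pi(F)$. By Jensen's inequality,
\[\Pi(B|Y_\eps)\le\frac{e^{-\Delta_0}}{\int_Be^{\ell(TF)-\ell(F)}p(F)\,d\Pi}\le e^{-\Delta_0}\int_Be^{\ell(F)-\ell(TF)}p(F)\,d\Pi.\]
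Fix $F\in B$ and let $D=\mG(TF)-\mG(F)$. Then
\[\ell(F)-\ell(TF)=\Big[-\frac{\W(D)}\eps-\frac{\|D\|^2}{2\eps^2}\Big]+\frac{\|D\|^2+\ip D{G_F}}{\eps^2}.\]
The exponential of the bracket is the density of the shift of $\W$ by $-D/\eps$. This shift replaces each $\ell(F')$ by $\ell(F')-\ip D{G_{F'}}/\eps^2$. Hence
\[E\big[e^{\ell(F)-\ell(TF)}p(F)\big]\le\exp\Big(\eps^{-2}\big(\|D\|^2+\sup_{F'\in B}\ip D{G_{F'}}\big)\Big)\,Ep(F).\]
Up to errors of norm $O(\ze^{1+\gamma})$, we have $D=\I(TF-F)$ and $G_{F'}=\I(F'-F_0)$. Also $\|\I^*\I(TF-F)\|\lesssim2^{-2k\kappa}\ze$. Therefore $\|D\|^2+|\ip D{G_{F'}}|\lesssim\ze^2(2^{-2k\kappa}+\ze^\gamma)$. It remains to integrate over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $N_k=N2^{-2\kappa(k-J)}\simeq\eps^{-2}\ze^22^{-2k\kappa}$. Choose $\eta>0$ so small that the four quantities
\[\ze^\gamma2^{2k\kappa},\qquad\ze2^{k(\alpha-d/2)},\qquad\ze^22^{k(\alpha+\beta)},\qquad1/N_k\]
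tend to zero uniformly over $J\le k\le(1+\eta)J$. This is possible since each is exponentially small in $J$ at $k=J$. For such $k$ and $F_0\in\mB_0(r)$, condition \eqref{unif} forces
\begin{equation}\label{gain}
\Delta_0\le CN_k
\end{equation}
in Lemma~\ref{lem:dil}. Let $\mathcal K$ be the set of levels $J+m\le k\le(1+\eta)J$, where $m$ is a large fixed integer. Let $\tilde w_k$ be a median of the weights at level $k$ in $\Lambda^0$.

\smallskip\noindent\textbf{Step 1: the weights cannot be large.}
For $k\in\mathcal K$ put $r_k=r2^{-k(\alpha-d/2)}$ and
\[n=\lfloor r_k^2/(2L\ze)^2\rfloor\simeq2^{kd}2^{-2\alpha(k-J)}.\]
If $m$ is large, there is a set $S_0$ of $n$ indices at level $k$ with $w_\la\ge\tilde w_k$. Let $F_0=2L\ze n^{-1/2}\sum_{S_0}\psi_\la$. Its $B^\alpha_{11}$-norm is at most $r$, and its $B^\beta_{\infty1}$-norm is of order $\ze^22^{k(\alpha+\beta)}$. Thus $F_0\in\mB_0(r)$. On $B$, the Cauchy--Schwarz inequality gives $\sum_{S_0}|F_\la|\ge L\ze\sqrt n\gtrsim r_k$. Since $\pe(B)>0$, it follows that $\tilde w_k<\infty$.

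Take $t_\la=1/2$ for those $\la\in S_0$ that have finite weight. The other coefficients in $S_0$ vanish almost surely, so we may take $\Delta_0=c\tilde w_kr_k-n\log2$. By \eqref{gain},
\begin{equation}\label{wup}
\tilde w_k\lesssim\frac{n+N_k}{r_k}\lesssim N2^{k(\alpha-d/2)}2^{-\tau(k-J)},\qquad\tau=\min(2\kappa,2\alpha-d).
\end{equation}

\smallskip\noindent\textbf{Step 2: the weights cannot be small.}
Take $F_0=0$, and let $S$ consist of all $\la\in\Lambda^0$ with $|\la|\in\mathcal K$ and $w_\la\le\tilde w_{|\la|}$. Put
\[\Sigma=\sum_{\la\in S}\tilde w_{|\la|}^{-2},\qquad\omega=\min_{k\in\mathcal K}\tilde w_k^2,\qquad t_\la=1+\omega\tilde w_{|\la|}^{-2}.\]
Since $\log(1+x)\ge x/2$ on $[0,1]$, we have $\Delta(F)\ge\omega(\Sigma/2-L\ze\sqrt\Sigma)$ on $B$. Suppose that $\Sigma>16L^2\ze^2$. Then $\Delta(F)\ge\omega\Sigma/4\gtrsim2^{md}N$, as one sees by keeping only the level at which $\omega$ is attained. For large $m$ this contradicts \eqref{gain} with $k=J$. Hence
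\begin{equation}\label{wlow}
\sum_{k\in\mathcal K}2^{kd}\tilde w_k^{-2}\lesssim\ze^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: conclusion.}
Inserting \eqref{wup} into \eqref{wlow} gives $\sum_{k\in\mathcal K}2^{-2(k-J)(\alpha-d-\tau)}\lesssim1$. The number of terms tends to infinity, so $\alpha>d+\tau$. This excludes $\tau=2\alpha-d$. Thus $\tau=2\kappa$ and $\alpha>d+2\kappa$.

At $k=J+m$ the two bounds give $\tilde w_k\simeq2^{J(\alpha+d/2)}$. For a Besov prior this means $\rho_\eps\simeq2^{-J(\alpha+d-a)}$. Then \eqref{wup} reads $2^{(k-J)(a-\alpha+2\kappa)}\lesssim1$ on $\mathcal K$, so $a\le\alpha-2\kappa$.
\end{proof}

\section{Proofs for Section~\ref{sec:gen}}

Let $V=\operatorname{span}\{\psi_\la:\la\in\Lambda\}$ and $\|F\|_w=\sum_{\la\in\Lambda}w_{|\la|}|F_\la|$. The normalised weights
\begin{equation}\label{sigma}
\sigma_k:=\eps2^{k\kappa}w_k\gtrsim2^{(k-J)(\alpha+\kappa-d/2)-b|k-J|}
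\end{equation}
measure the strength of the prior against that of the data. For $F_0\in\mB(r)$ we have $P_{\bar J}F_0\in V$ and
\begin{equation}\label{approx}
\|P_{\bar J}F_0\|_w\lesssim N,\qquad\|F_0-P_{\bar J}F_0\|_{-\kappa}\lesssim\de.
\end{equation}
The first bound holds because $\sum_kw_k2^{-k(\alpha-d/2)}\lesssim N$. If $\alpha\le d+\beta$, the second follows from $2^{-\bar J(\beta+\kappa)}\|F_0\|_\beta\lesssim\de$. If $\alpha>d+\beta$, it is the case $t=-\kappa$ of
\begin{equation}\label{tail}
\|F_0-P_{\bar J}F_0\|_t\lesssim2^{-\bar J(\alpha-d/2-t)}\lesssim2^{\bar Jt}\ze,\qquad t<\alpha-d/2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pred}}

Let $\mA\subset V$ be the set constructed in Lemma~\ref{lem:small} below.

\begin{prop}\label{prop:gen}
Suppose that $\mG$ is $C_0$-Lipschitz with respect to $\|\cdot\|_{-\kappa}$ on a set $\Theta\ni F_0$, with $\Theta\cap V$ Borel. Suppose that some $F_*\in V$ satisfies
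\[F_*+\mA\subseteq\Theta,\qquad\|F_*\|_w\le C_0N,\qquad\|F_*-F_0\|_{-\kappa}\le C_0\de.\]
Then there are $C_1,L$, depending only on $C_0$ and the parameters of the prior, such that
\begin{equation}\label{evidence}
\int_\Theta e^\ell d\pe\ge e^{-C_1N}\quad\text{with probability at least }1-e^{-4N}.
\end{equation}
Moreover, for the prior conditioned on $\Theta$, the expected posterior mass of $\{\|G_F\|\ge L\de\}$ is at most $e^{-3N}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Take $F_*=P_{\bar J}F_0$. By \eqref{approx} and Lemma~\ref{lem:small}, the proposition applies with $\Theta=\Theta_R$ for all $R\ge R_0(r)$. If $\sup_RC_R<\infty$, it also applies with $\Theta=\bigcup_R\Theta_R\supset V$. This proves ii).

For i), let $C_1$ be the constant for $\Theta_{R_0}$. By \eqref{evidence} and Fubini's theorem, every jointly measurable random set $B$ satisfies
\begin{equation}\label{remaining}
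E\pe(B|Y_\eps)\le e^{-4N}+e^{C_1N}\int E\big[1_B(F)e^{\ell(F)}\big]\,d\pe(F).
\end{equation}
By Lemma~\ref{lem:tail}, it follows that $E\pe(\Theta_R^c|Y_\eps)\le e^{-3N}$ for some large $R$. Applying the proposition with this $\Theta_R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The prior density on $V$ is proportional to $e^{-\|F\|_w}$. Hence $\pe(F_*+\mA)\ge e^{-\|F_*\|_w}\pe(\mA)\ge e^{-CN}$. On $F_*+\mA$ we have $\|G_F\|\lesssim\de$. The prior average of $\ell$ over this set is therefore Gaussian, with mean at least $-CN$ and variance at most $CN$. Jensen's inequality gives \eqref{evidence}.

Let $q(F)$ be the lattice point defined in Lemma~\ref{lem:round}, and fix $t$ so large that
\[\pe\big(\|F-q(F)\|_{-\kappa}>t\de\big)\le e^{-(C_1+4)N}.\]
As in \eqref{remaining}, this event has expected posterior mass at most $2e^{-4N}$. The rest of $\{\|G_F\|\ge L\de\}$ is the union of the cells
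\[B_q=\{F\in\Theta\cap V:q(F)=q,\ \|F-q\|_{-\kappa}\le t\de,\ \|G_F\|\ge L\de\}.\]
If $L\ge4C_0t$, the image $\mG(B_q)$ has diameter at most $L\de/2$. So for each non-empty cell there is a unit vector $v$ with $\ip v{G_F}\ge L\de/2$ on $B_q$.

Let $\Omega=\{\W(v)>L\de/(4\eps)\}$ and $\pi=\exp(-L^2\de^2/(32\eps^2))$. Then $P(\Omega)\le\pi$, and $E[1_{\Omega^c}e^{\ell(F)}]\le\pi$ for $F\in B_q$. For $Z_q=\int_{B_q}e^\ell d\pe$ it follows that
\[E\sqrt{Z_q}\le\sqrt{P(\Omega)EZ_q}+\sqrt{E[1_{\Omega^c}Z_q]}\le2\sqrt{\pi\,\pe(B_q)}.\]
A probability is at most its square root. By \eqref{evidence} and Lemma~\ref{lem:round}, the expected posterior mass of $\bigcup_qB_q$ is therefore at most
\[e^{-4N}+e^{C_1N/2}\sum_qE\sqrt{Z_q}\le e^{-4N}+2e^{CN}\sqrt\pi .\]
For large $L$ this is at most $2e^{-4N}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:par}}

Note that $\alpha>d+\beta$. Write $h=F-F_0$. By duality, Assumption~\ref{ass:lin} iii) gives
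\begin{equation}\label{iso}
\|\I h\|\simeq\|h\|_{-\kappa},\qquad\|\mM\phi\|\simeq\|\phi\|_\kappa,\qquad\ip{\I h}{\mM\phi}=\ip h\phi
\end{equation}
for all $h\in L^2$ and $\phi\in H^\kappa$ supported in $K'$. Let $\nu$ be the posterior of the linearised model,
\[\nu(dF)\propto e^{\ell_0(F)}\pe(dF),\qquad\ell_0(F)=\frac1\eps\W(\I h)-\frac1{2\eps^2}\|\I h\|^2.\]
We write $\nu[\cdot]$ for integration against $\nu$, and $\E=E\nu[\cdot]$ for the joint expectation over $\W$ and $F$.

\begin{lem}\label{lem:conc}
If $\varphi:V\to\R$ is $A$-Lipschitz for the norm $\|\I\cdot\|$, then $\E e^{t(\varphi-\E\varphi)}\le e^{t^2A^2\eps^2}$ for all $t\in\R$.
\end{lem}

\begin{proof}
Under a density proportional to $\exp(-|x|^2/(2\eps^2)-U(x))$ on a Euclidean space, with $U$ convex, a centred $A$-Lipschitz function has moment generating function at most $e^{t^2A^2\eps^2/2}$. In particular its variance is at most $A^2\eps^2$. This is the Bakry--\'Emery criterion combined with Herbst's argument \cite[Section 5.1]{L01}; non-smooth $U$ are covered by approximation. It applies to $\nu$ on $(V,\|\I\cdot\|)$.

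The number $\nu[\varphi]$ depends only on the projection of $\W$ onto $\I V$. Its derivative in a unit direction $v$ is $\eps^{-1}\Cov_\nu(\varphi,\ip v{\I h})$, which has modulus at most $A\eps$. Applying the same bound to this standard Gaussian vector gives a second factor $e^{t^2A^2\eps^2/2}$.
\end{proof}

The main step is the following estimate, proved in Section~\ref{sec:local}.

\begin{prop}\label{prop:lin}
There is a fixed integer $m$ such that $\varphi(F)=\|(P_{\bar J}-P_{J+m})h\|$ satisfies $\E\varphi^2\lesssim\ze^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
By \eqref{iso}, $\varphi$ is $C2^{\bar J\kappa}$-Lipschitz. Lemma~\ref{lem:conc} and Proposition~\ref{prop:lin} give, for large $L$,
\begin{equation}\label{linld}
E\nu(\varphi>L\ze)\le e^{-N_*},\qquad N_*=N2^{-2\kappa(\bar J-J)}\simeq N^{1-\frac\kappa{\alpha-d/2}}.
\end{equation}
We show that $\ell-\ell_0=o(N_*)$ on a set that carries both posteriors.

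Apply Theorem~\ref{thm:pred} i) to $\mG$ and to the affine map $F\mapsto\mG(F_0)+\I h$. By Assumption~\ref{ass:lin} i) and \eqref{iso}, for large $L$ both posteriors give expected mass at most $2e^{-2N}$ to the complement of
\[\mC=\{F\in V\cap\Theta_L:\|h\|_{-\kappa}\le L\de\}.\]
On $\mC$, \eqref{tail} gives $\|h\|_s\lesssim2^{\bar J(\kappa+s)}\de$. So the remainder $\mR_F=G_F-\I h$ satisfies
\[\|\mR_F\|\lesssim\varrho\de,\qquad\varrho:=2^{2\bar J(\kappa+s)}\de.\]

We claim that $\varrho N=o(N_*)$. We have $\varrho N/N_*\simeq2^{-J(\alpha+3\kappa)+\bar J(4\kappa+2s)}$, and this tends to zero if
\[\alpha-d/2-\kappa-2s>\frac{3\kappa d}{2\alpha}.\]
If $d>\kappa$, the left side equals $\alpha-d-\kappa/2>3\kappa/2$, and the right side is less than $3\kappa/2$. If $d\le\kappa$, the left side exceeds $\kappa$, and the right side is less than $\kappa/2$ because $\alpha>3d$. This proves the claim.

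Let $\mC'=\{F\in\mC:|\W(\mR_F)|\le t\varrho\de\sqrt N\}$. Fix $F\in\mC$. After weighting by $e^{\ell(F)}$ or by $e^{\ell_0(F)}$, the variable $\W(\mR_F)$ is Gaussian with mean $O(\varrho\de\sqrt N)$ and variance $O(\varrho^2\de^2)$. For a large fixed $t$, \eqref{remaining} therefore shows that both posteriors give expected mass $O(e^{-2N})$ to the complement of $\mC'$. On $\mC'$,
\[|\ell-\ell_0|\le\frac{|\W(\mR_F)|}\eps+\frac{\|\I h\|\|\mR_F\|+\|\mR_F\|^2}{\eps^2}\le C\varrho N.\]
Consequently
\[\pe(\varphi>L\ze|Y_\eps)\le\pe(V\setminus\mC'|Y_\eps)+1\{\nu(\mC')<1/2\}+2e^{2C\varrho N}\nu(\varphi>L\ze).\]
By \eqref{linld}, the expectation of the right side is at most $e^{-N_*/2}$. Finally, on $\mC\cap\{\varphi\le L\ze\}$,
\[\|h\|\le2^{(J+m)\kappa}\|h\|_{-\kappa}+\varphi(F)+\|F_0-P_{\bar J}F_0\|\lesssim\ze.\qedhere\]
\end{proof}

\subsection{Local estimates for the linearised posterior}\label{sec:local}

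Let $z=\I^*\I h\in H^\kappa(\mO)$ be the adjoint state, so that $\mM z=\I h$. Put $\bar h=\nu[h]$ and $\bar z=\nu[z]$. For $\la$ of level $k$ define
\[e_\la=\eps^{-2}2^{2k\kappa}E\bar z_\la^2,\qquad
p_\la=\begin{cases}w_k|F_{0,\la}|,&k\le\bar J,\\ \eps^{-2}2^{-2k\kappa}F_{0,\la}^2,&k>\bar J.\end{cases}\]
By \eqref{approx}, $\sum_\la p_\la\lesssim N$. For $\la\in\Lambda$ and $\phi\in C^1(\R)$ with $\phi'$ of polynomial growth, integration by parts in $F_\la$ gives
\begin{equation}\label{stein}
\nu[\phi'(F_\la)]=w_k\,\nu\big[\phi(F_\la)(\sgn F_\la+X_\la)\big],\qquad X_\la=\frac{z_\la-\eps\W(\I\psi_\la)}{\eps^2w_k}.
\end{equation}
All moments used below are finite by Lemma~\ref{lem:conc}.

\begin{lem}[Optimality conditions]\label{lem:kkt}
For $\la\in\Lambda$ of level $k$,
\begin{equation}\label{kkt}
e_\la\lesssim1+\sigma_k^2,\qquad\eps^{-2}E[\bar h_\la\bar z_\la]\le p_\la+C\min(1,\sigma_k^{-2}).
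\end{equation}
For $\la\notin\Lambda$ we have $\eps^{-2}E[\bar h_\la\bar z_\la]\le\sqrt{p_\la e_\la}$. Moreover $\sum_{Q_\la\subset K'}e_\la\lesssim N$.
\end{lem}

\begin{proof}
Taking $\phi=1$ in \eqref{stein} gives $|\bar z_\la|\le\eps^2w_k+\eps|\W(\I\psi_\la)|$. Since $\|\I\psi_\la\|\simeq2^{-k\kappa}$, the first bound follows.

Next take $\phi(x)=x-F_{0,\la}$ and average over the noise. Gaussian integration by parts gives $E[\W(\I\psi_\la)\bar h_\la]=\eps^{-1}E\Cov_\nu(h_\la,z_\la)$. Therefore
\[\eps^{-2}E[\bar h_\la\bar z_\la]=1-w_k\E[h_\la\sgn F_\la]\le p_\la+1-w_k\E|F_\la|.\]
Given $\W$ and the other coefficients, $|F_\la|$ has density proportional to $e^{-w_kt-At^2/2}\cosh(ct)$ on $t>0$, where $A=\|\I\psi_\la\|^2/\eps^2$ and $c\in\R$. The last factor is increasing in $t$, so the mean is smallest when $c=0$. In that case integration by parts shows that the first two moments satisfy $1=w_km_1+Am_2$. Also $m_2\le2/w_k^2$, because $e^{-At^2/2}$ is decreasing. Hence $1-w_k\E|F_\la|\le2A/w_k^2\lesssim\sigma_k^{-2}$, which proves \eqref{kkt}.

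For $\la\notin\Lambda$ we have $\bar h_\la=-F_{0,\la}$. This vanishes unless $k>\bar J$ and $Q_\la$ meets $K$, and the stated bound follows.

Finally, let $H=\eps^{-2}E\|\I\bar h\|^2=\eps^{-2}\sum_\la E[\bar h_\la\bar z_\la]$. Multiplying $\bar z$ by a cut-off function equal to one on $K'$ shows that $\sum_{Q_\la\subset K'}e_\la\lesssim\eps^{-2}E\|\bar z\|_{H^\kappa(\mO)}^2\lesssim H$. The preceding bounds and \eqref{effdim} below give $H\lesssim N+\sqrt{NH}$. So $H\lesssim N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Since $b<\alpha-d$, we have
\begin{equation}\label{growth}
\sigma_{k+1}\ge2^{\kappa+d/2}\sigma_k,\qquad\sigma_J\gtrsim1.
\end{equation}
Fix $\mu\in\Lambda$ of level $j>J+m$, and put $n=j-m$. Until $m\ge1$ is chosen in Step 2, no constant depends on it.

\smallskip\noindent\textbf{Step 1: a local energy estimate.}
Choose $y\in Q_\mu$ with $\dist(y,K)\le1/j$. Let $B_i$ be the closed ball with centre $y$ and radius $ic_\psi2^{-n}$, and put
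\[S_i=\{\la:|\la|>n,\ Q_\la\cap B_i\neq\emptyset\},\qquad T_i=\{\la:|\la|\le n,\ Q_\la\cap B_i\ne\emptyset\}.\]
We have $1/n-1/j\ge1/(n(n+1))$. So for small $\eps$ and $i\le n^2+1$, the ball $B_i$ lies within distance $1/n$ of $K$. Thus $T_i\subset\Lambda$, and all wavelets in $S_i\cup T_i$ are supported in $K'$. Write
\[\bar z_S=\sum_{\la\in S}\bar z_\la\psi_\la,\qquad\mE_i=\sum_{\la\in S_i}e_\la,\qquad U_i=\sum_{\la\in S_i}p_\la.\]

The set $T_i$ has $O(i^d)$ elements at each level, and $\|\mM\psi_\la\|_\infty\lesssim2^{|\la|(\kappa+d/2)}$. By \eqref{kkt} and \eqref{growth},
\begin{equation}\label{coarse}
\eps^{-1}\big(E\|\mM\bar z_{T_i}\|_{L^2(B_i)}^2\big)^{1/2}\lesssim(i2^{-n})^{d/2}\sum_{k\le n}i^d2^{kd/2}(1+\sigma_k)\lesssim i^{3d/2}\sigma_n.
\end{equation}

Let $i\le n^2$. The function $\bar z_{S_i}$ is supported in the interior of $B_{i+1}$, where $\bar z=\bar z_{S_{i+1}}+\bar z_{T_{i+1}}$. By \eqref{iso}, $\ip{\mM\bar z}{\mM\bar z_{S_i}}=\sum_{S_i}\bar h_\la\bar z_\la$. Since $\mM$ is local, it follows that
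\[\|\mM\bar z_{S_i}\|^2=\sum_{\la\in S_i}\bar h_\la\bar z_\la-\big\langle\mM\bar z_{S_{i+1}\setminus S_i}+\mM\bar z_{T_{i+1}},\mM\bar z_{S_i}\big\rangle_{L^2(B_{i+1})}.\]
The set $S_i$ has $O(i^d2^{(k-n)d})$ elements at level $k$, so \eqref{growth} gives $\sum_{\la\in S_i\cap\Lambda}\sigma_{|\la|}^{-2}\lesssim i^d$. Taking expectations, and using \eqref{iso}, \eqref{coarse} and Lemma~\ref{lem:kkt}, we obtain
\[\mE_i\lesssim U_i+i^d+\sqrt{\mE_i}\big(\sqrt{U_i}+\sqrt{\mE_{i+1}-\mE_i}+i^{3d/2}\sigma_n\big).\]
Hence $\mE_i\le C(\mE_{i+1}-\mE_i+U_i+i^{3d}\sigma_n^2)$. With $\theta=C/(C+1)<1$ this becomes
\[\mE_i\le\theta(\mE_{i+1}+U_i+i^{3d}\sigma_n^2).\]
We iterate from $i=2$ to $i=n^2$. By Lemma~\ref{lem:kkt}, $\theta^{n^2}\mE_{n^2+1}\lesssim\theta^{J^2}N\lesssim1$. So
\[\mE_2\lesssim\sigma_n^2+U(\mu),\qquad U(\mu):=\sum_{i\ge1}\theta^iU_i.\]
Now $\mu\in S_1$, $Q_\mu\subset B_1$ and $\bar h_\mu=\ip{\mM\bar z_{S_2}+\mM\bar z_{T_2}}{\mM\psi_\mu}$. Using \eqref{coarse} once more, we conclude that
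\begin{equation}\label{local}
e_\mu+\eps^{-2}2^{-2j\kappa}E\bar h_\mu^2\lesssim\sigma_n^2+U(\mu).
\end{equation}

\smallskip\noindent\textbf{Step 2: a bound for each coefficient.}
We claim that, for $m$ large enough,
\begin{equation}\label{oracle}
\E h_\mu^2\lesssim w_j^{-2}+\eps^22^{2j\kappa}U(\mu).
\end{equation}
The maps $F\mapsto F_\mu$ and $F\mapsto z_\mu$ have Lipschitz constants $O(2^{j\kappa})$ and $O(2^{-j\kappa})$. Put $\tilde X=X_\mu-\E X_\mu$. Lemma~\ref{lem:conc} gives
\begin{equation}\label{fluct}
\big(\E(F_\mu-\E F_\mu)^4\big)^{1/2}\lesssim\eps^22^{2j\kappa}=\sigma_j^2w_j^{-2},\qquad(\E\tilde X^4)^{1/2}\lesssim\sigma_j^{-2}.
\end{equation}
If $U(\mu)>\sigma_n^2$, then $U(\mu)\gtrsim1$, and \eqref{oracle} follows from \eqref{local} and \eqref{fluct}.

Suppose instead that $U(\mu)\le\sigma_n^2$. By \eqref{local} and \eqref{growth},
\[|\E X_\mu|\le\sqrt{e_\mu}/\sigma_j\lesssim\sigma_n/\sigma_j\le2^{-m}.\]
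For large $m$ we thus have $|X_\mu|\le1/4+|\tilde X|\le1/2+\tilde X^2$. Take $\phi(x)=x|x|$ in \eqref{stein}. By the Cauchy--Schwarz inequality and \eqref{fluct},
\[\frac{2\E|F_\mu|}{w_j}\ge\frac12\E F_\mu^2-\E[F_\mu^2\tilde X^2]\ge\frac12\E F_\mu^2-C\sigma_j^{-2}\big(\E F_\mu^2+\sigma_j^2w_j^{-2}\big).\]
Since $\sigma_j\gtrsim2^m$, we can fix $m$ so that also $C\sigma_j^{-2}\le1/4$. Then $\E F_\mu^2\lesssim w_j^{-2}$. Together with \eqref{local}, this gives
\[|F_{0,\mu}|\le|\E h_\mu|+|\E F_\mu|\lesssim\eps2^{j\kappa}(\sigma_n+\sigma_j^{-1})\lesssim\eps2^{j\kappa}\sigma_j=\eps^22^{2j\kappa}w_j.\]
Hence $F_{0,\mu}^2\lesssim\eps^22^{2j\kappa}p_\mu\lesssim\eps^22^{2j\kappa}U(\mu)$, and \eqref{oracle} follows again.

\smallskip\noindent\textbf{Step 3: summation.}
A given $\la$ belongs to the set $S_i$ of at most $O((i2^m)^d)$ indices $\mu$ of level $j$. So $\sum_{|\mu|=j}U(\mu)\lesssim\sum_{|\la|>j-m}p_\la$. Since $\kappa>0$, summing \eqref{oracle} gives
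\[\E\varphi^2\lesssim\sum_{j>J}2^{jd}v_j^{-2}+\eps^2\sum_{|\la|>J}2^{2|\la|\kappa}p_\la.\]
The first sum is of order $\ze^2\sum_{j>J}2^{-2(j-J)(\alpha-d-b)}\lesssim\ze^2$. In the second, the levels above $\bar J$ contribute $\|F_0-P_{\bar J}F_0\|^2\lesssim\ze^2$. The other levels contribute at most
\[r\eps^2N2^{2J\kappa}\sum_{J<k\le\bar J}2^{2\kappa(k-J)}\big(2^{-b(k-J)}+2^{-k(\alpha-d-\beta)}\big).\]
The prefactor is of order $\ze^2$. The first part of the sum is bounded because $b>2\kappa$. For the second part, $k\le\bar J$ implies $2\kappa(k-J)\le k\kappa d/\alpha+2\kappa$, while $\kappa d/\alpha<\kappa<\alpha-d-\beta$. So it is bounded too.
\end{proof}

\section{Regularity and concentration of tapered Laplace priors}

Put $\gamma_0=\alpha+\kappa-d-b>0$. By \eqref{sigma}, we have $\sigma_k\gtrsim2^{-C(J-k)}$ for $k\le J$, and $2^{kd}\sigma_k^{-2}\lesssim N2^{-2\gamma_0(k-J)}$ for $k>J$. In particular
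\begin{equation}\label{effdim}
\sum_{\la\in\Lambda}\log(1+\sigma_{|\la|}^{-2})\lesssim\sum_{k\le J}2^{kd}(1+J-k)+N\lesssim N.
\end{equation}

\begin{lem}[Small ball probability]\label{lem:small}
There is a set $\mA\subset V$ with $\pe(\mA)\ge e^{-CN}$ such that $\sup_{\mA}\|F\|_{-\kappa}\lesssim\de$ and $\sup_{\mA}\|F\|_{C^\beta}\to0$.
\end{lem}

\begin{proof}
Let $t_k=\min(1,\sigma_k)$ for $k\le J$, and $t_k=(d+1)(k-J)$ for $k>J$. Let $\mA$ be the set on which $w_{|\la|}|F_\la|\le t_{|\la|}$ for all $\la\in\Lambda$. Since $P(|\xi_\la|\le t)=1-e^{-t}$,
\[-\log\pe(\mA)\lesssim\sum_{k\le J}2^{kd}(1+J-k)+\sum_{k>J}2^{kd}e^{-t_k}\lesssim N.\]
On $\mA$ we have $\|F\|_{-\kappa}^2\lesssim\eps^2\sum_k2^{kd}t_k^2\sigma_k^{-2}\lesssim\eps^2N$, and
\[\|F\|_{C^\beta}\lesssim\sum_{k\le\bar J}2^{k(\beta+d/2)}t_k/w_k.\]
The levels $k\le J$ contribute $O(\eps2^{J(\kappa+\beta+d/2)})=O(2^{-J(\alpha-\beta)})$. If $\alpha>d+\beta$, the other levels contribute $O(J^2/N)$. If $\alpha\le d+\beta$, then for $J<k\le\bar J$,
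\[2^{k(\beta+d/2)}/w_k=2^{-J(\alpha-\beta)}2^{(k-J)(\beta+\kappa-\gamma_0)}\lesssim\max\big(2^{-J(\alpha-\beta)},2^{-\gamma_0(\bar J-J)}\big).\]
This is exponentially small in $J$, whereas $\sum_{k\le\bar J}t_k\lesssim J^2$.
\end{proof}

\begin{lem}[$C^\beta$-concentration]\label{lem:tail}
If $\alpha>d+\beta$, then $\pe(\|F\|_{C^\beta}>R)\le e^{CJ^2-cRN}$ for all $R>0$.
\end{lem}

\begin{proof}
Since $w_k\ge N2^{k(\beta+d/2)}$, we have $\|F\|_{C^\beta}\lesssim Z/N$ with $Z=\sum_{k\le\bar J}\max_{|\la|=k}|\xi_\la|$. Moreover $Ee^{Z/2}\le\prod_{k\le\bar J}C2^{kd}\le e^{CJ^2}$. Markov's inequality finishes the proof.
\end{proof}

\begin{lem}[Rounding]\label{lem:round}
For $F\in V$, let $q(F)\in V$ be obtained by rounding each $F_\la$ to the nearest integer multiple of $\eps2^{|\la|\kappa}$. Then
\[\sum_q\pe\big(q(F)=q\big)^{1/2}\le e^{CN},\qquad\int\exp\big(\eps^{-2}\|F-q(F)\|_{-\kappa}^2\big)\,d\pe\le e^{CN}.\]
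\end{lem}

\begin{proof}
Both expressions factorise over $\la$. Let $x=\xi_\la/\sigma$ with $\sigma=\sigma_{|\la|}$, and let $[x]$ be the nearest integer. Then $P([x]=i)\le e^{-\sigma|i|/2}$, so
\[\sum_iP([x]=i)^{1/2}\le1+\frac2{e^{\sigma/4}-1}\le1+64\sigma^{-2}.\]
Also $(x-[x])^2\le\min(1/4,x^2)$, so $Ee^{(x-[x])^2}\le1+2Ex^2=1+4\sigma^{-2}$. Both claims now follow from \eqref{effdim}.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:pde}}\label{app}

The PDE estimates below are variants of those in \cite{N20,NVW20}. Let $f$ be measurable with $0\le f\le R$, and let $\mS_f$ be the inverse of $\Delta/2-f$ with zero boundary values. It is self-adjoint on $L^2(\mO)$. By the maximum principle and $L^p$ regularity \cite[Chapter 9]{GT98}, for $1<p<\infty$,
\[\|\mS_fv\|_{W^{2,p}}\lesssim\|v\|_{L^p},\qquad\|u_f\|_{W^{2,p}}\lesssim1,\qquad1\lesssim u_f\le\|g\|_\infty,\]
where the constants depend on $f$ only through $R$. By Sobolev embedding and duality,
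\begin{equation}\label{lq}
\|\mS_fv\|\lesssim\|v\|_{L^q}\qquad\text{if }1\le q\le2,\ \ 1/q<1/2+2/d.
\end{equation}
For two such potentials,
\begin{equation}\label{resolvent}
u_f-u_{f'}=\mS_f[(f-f')u_{f'}]=\mS_{f'}[(f-f')u_f].
\end{equation}
Hence, for $v\in L^2(\mO)$ and $\phi\in H^2_0(\mO)$,
\[\ip{u_f-u_{f'}}v=\ip{f-f'}{u_{f'}\mS_fv},\qquad\ip{f-f'}\phi=\ip{u_f-u_{f'}}{(\Delta/2-f)(\phi/u_{f'})}.\]
For large $p$, multiplication by a $W^{2,p}$ function is bounded on $H^2(\mO)$. This applies to $u_{f'}$ and $1/u_{f'}$. Therefore
\begin{equation}\label{bilip}
\|u_f-u_{f'}\|\simeq\|f-f'\|_{-2}\qquad\text{if }0\le f,f'\le R,\ \supp(f-f')\subseteq K'.
\end{equation}
Finally, for $F_0\in\Theta_R$ and $f_0=\Phi\circ F_0$, put $\omega=u_{f_0}\Phi'(F_0)$ and $\I h=\mS_{f_0}[\omega h]$. With $f=\Phi\circ F$ and $h=F-F_0$, \eqref{resolvent} gives
\begin{equation}\label{remainder}
u_f-u_{f_0}-\I h=\mS_{f_0}\big[(f-f_0-\Phi'(F_0)h)u_{f_0}+(f-f_0)(u_f-u_{f_0})\big].
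\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:schr}]
\textbf{i)} Let $F,F_0\in\Theta_R$. Then $f-f_0=h\int_0^1\Phi'(F_0+th)\,dt$. The integral and its reciprocal are bounded in $C^2$. So $\|f-f_0\|_{-2}\simeq\|h\|_{-2}$ and $\|f-f_0\|\simeq\|h\|$. With \eqref{bilip}, this gives Assumptions~\ref{ass:lip} and~\ref{ass:lin} i).

Let $s=(d-2)/4$ and $1/p=1/4+1/(2d)$, so that $H^s\subset L^p$. By \eqref{resolvent}, $\|u_f-u_{f_0}\|_{L^p}\lesssim\|h\|_{L^p}$. The bracket in \eqref{remainder} therefore has $L^{p/2}$-norm $O(\|h\|_{L^p}^2)$. Now \eqref{lq} with $q=p/2$ gives Assumption~\ref{ass:lin} ii).

By Schauder estimates \cite[Chapter 6]{GT98}, $\omega$ and $1/\omega$ are bounded in $C^2(\bar\mO)$. Since $\I^*v=\omega\mS_{f_0}v$, Assumption~\ref{ass:lin} iii) holds with $\mM\phi=(\Delta/2-f_0)(\phi/\omega)$. Theorem~\ref{thm:par} gives the claim for $F$. The $C^2$-bound in Theorem~\ref{thm:pred} i) transfers it to $f$.

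\textbf{ii)} We verify Assumption~\ref{ass:lb} on $\mathcal V=L^\infty(\mO)$, using the operator $\I$ at $F_0=0$. Here $f_0=1$ and $\omega$ is smooth. So the self-adjoint operator $\I^*\I=\omega\mS_1^2\omega$ is bounded from $L^2(\mO)$ to $H^4(\mO)$. By duality, $\|\I^*\I h\|\lesssim\|h\|_{-4}$ for $h$ supported in $K$.

Since $\alpha>\max(4,d)$, we can choose $4/\alpha<\gamma<\min(1,4/d)$. For every bounded $F$ we have $|u_f-u_1|\le\|g\|_\infty$, and $\|u_f-u_1\|=\|\mS_1[(f-1)u_f]\|\lesssim\|F\|$. As $\Phi'$ and $\Phi''$ are bounded, the bracket in \eqref{remainder} is bounded pointwise by $C(|F|^{1+\gamma}+|F||u_f-u_1|^\gamma)$. By H\"older's inequality, its norm in $L^{2/(1+\gamma)}$ is $O(\|F\|^{1+\gamma})$. Then \eqref{lq} gives the required remainder bound.

Both claims now follow from Theorem~\ref{thm:lb} with $\kappa=2$. For the second, note that the prior of \cite{AW24} has $a=\alpha>\alpha-4$.
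\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
We apply Proposition~\ref{prop:gen} with $\Theta=\{F:\supp F\subseteq K',\ 0\le1+F\le R\}$. The forward map is Lipschitz on this set by \eqref{bilip}. Let $\phi_t$ be a smooth, even, non-negative mollifier of radius $t=A2^{-\bar J}$, and put $F_*=P_{\bar J}(F_0*\phi_t)$. Since $t\le1/\bar J$ for small $\eps$, we have $F_*\in V$.

Convolution with $\phi_t$ is uniformly bounded on $B^\alpha_{1\infty}$, so $\|F_*\|_w\lesssim N$. Since $|1-\hat\phi_t(\xi)|\lesssim t^2|\xi|^2$,
\[\|F_*-F_0\|_{-2}\lesssim(t^2+2^{-2\bar J})\|F_0\|\lesssim\de.\]
Moreover $\eta\le1+F_0*\phi_t\le R-\eta$, and
\[\|F_*-F_0*\phi_t\|_\infty\lesssim2^{-\bar J}\|\nabla(F_0*\phi_t)\|_\infty\lesssim R/A.\]
Fix $A$ so large that this is at most $\eta/2$. Then $F_*+\mA\subset\Theta$ by Lemma~\ref{lem:small}, and the proposition gives the upper bound. Optimality follows from \eqref{bilip} and Remark~\ref{rem:minimax}, since the functions used there tend to zero uniformly.
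\end{proof}

\end{document}
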